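\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathsf{E}}   \newcommand{\NE}{\mathsf{NE}}
\newcommand{\N}{\mathsf{N}}   \newcommand{\NW}{\mathsf{NW}}
\newcommand{\W}{\mathsf{W}}   \newcommand{\SW}{\mathsf{SW}}
\newcommand{\So}{\mathsf{S}}  \newcommand{\SE}{\mathsf{SE}}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Constant for Monotone Drawings of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A straight-line drawing of a tree is monotone if each of its paths advances
strictly in some direction. He and He showed that every $n$-vertex tree has
such a drawing on a $12n\times 12n$ grid, and that some trees need side length
$n/9$. Oikonomou and Symvonis lowered the upper bound to about $3n/4$.

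We close this gap. Every $n$-vertex tree has a monotone drawing on a square
grid of side $2\lceil (n-1)/5\rceil+1$, and the drawing can be found in
polynomial time.

We also show that a spider with five equal legs needs side
$2\lfloor (n-1)/5\rfloor$. Thus the optimal constant is $2/5$, and the
worst-case side length is determined to within three units for every $n$.
\end{abstract}

\section{Introduction}

A path in a straight-line drawing is \emph{monotone} if some linear function
strictly increases along it. A drawing of a graph is \emph{monotone} if any two
vertices are joined by a monotone path. Angelini et al.~\cite{ACBFP} introduced
these drawings to make routes easy to follow by eye. Trees are the basic case,
since a monotone drawing of a spanning tree is monotone for the whole graph.
A monotone drawing of a tree is always planar~\cite{ACBFP}.

By a $W\times H$ grid we mean the integer points of an axis-parallel rectangle
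with side lengths $W$ and $H$. Let $s(n)$ be the least integer such that every
$n$-vertex tree has a monotone drawing on an $s(n)\times s(n)$ grid.

\textbf{Related works:}
The first bound was $s(n)=O(n^{\log_2 3})$~\cite{ACBFP}. It was reduced to
$O(n^{1.5})$ by Kindermann et al.~\cite{KSSW}, and then to $O(n^{1.205})$ and
$O(n\log n)$ by He and He~\cite{HH15,HH16}. In~\cite{HH17}, He and He proved
$s(n)\le 12n$ and a linear lower bound ($n/9$ in the journal version), and they
raised the problem of closing the gap.

Oikonomou and Symvonis~\cite{OS} drew every rooted ordered tree on $n\times n$
grid points. When the order of the neighbors may be changed, they needed only
$\lfloor\frac34(n+2)\rfloor$ points per side. They asked whether the lower
bound $n/9$ can be raised. To our knowledge, these are the best previous
bounds. Recent work of Katsanou and Wolff~\cite{KW} minimizes a different
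quantity, the number of directions of monotonicity.

\textbf{Our results:}
We prove that
\[
2\left\lfloor\frac{n-1}{5}\right\rfloor\;\le\; s(n)\;\le\;
2\left\lceil\frac{n-1}{5}\right\rceil+1 .
\]
As in the $3n/4$ bound, our drawings may reorder the neighbors of a vertex.

We build on three earlier ideas. Disjoint subtrees get disjoint ranges of
directions, as in~\cite{ACBFP}. A longest path gets one short vector, as
in~\cite{HH17}. Ranges are divided in proportion to subtree sizes, as
in~\cite{OS}. We add two ingredients. The first is a parameter $\tau$ with a
two-sided meaning: a tree with small $\tau$ has a thin drawing, and a tree with
large $\tau$ has a short one. The second is the use of a single long edge to
place two halves of the tree independently, either side by side or on opposite
sides of a diagonal of the square.

Section~\ref{sec:pre} contains the preliminaries. Section~\ref{sec:upper}
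proves the upper bound and Section~\ref{sec:lower} the lower bound.
Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:pre}

Let $F$ be a rooted tree, with edges directed away from the root. Its
\emph{mass} $m(F)$ is its number of edges, and $h(F)$ is its height. The
\emph{branch} of an edge $e$ consists of $e$ and all edges below it. It is
rooted, or \emph{attached}, at the tail of $e$. Branches are \emph{disjoint} if
they share no edge. The branches attached at the root are the \emph{items} of
$F$. A union of items, possibly empty, is a \emph{part}.

Let $P$ be a path starting at the root, with $|P|$ edges. A \emph{side branch}
of $P$ is a branch attached to $P$ whose first edge is not in $P$. A side
branch is \emph{earlier} than another if it is attached closer to the root;
ties are broken arbitrarily.

A drawing puts the root at the origin and gives each edge $e$ a nonzero integer
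vector $v_e=(x_e,y_e)$. We write $\E=(1,0)$, $\NE=(1,1)$, $\N=(0,1)$, $\NW$,
$\W$, $\SW$, $\So$, $\SE$ for the eight \emph{compass vectors}. A \emph{cone}
is an arc of directions. We write $[U,V)$ for the shorter arc between $U$ and
$V$, including $U$ and excluding $V$, and use the other brackets similarly. An
\emph{octant} is the open cone between two consecutive compass vectors. In an
octant, one coordinate is the larger in absolute value. We call its absolute
value the \emph{major} coordinate, and that of the other the \emph{minor}
coordinate. A tree is drawn \emph{in} a cone if all its edge vectors lie in it.

\begin{definition}
A drawing is \emph{proper} if the vectors of each branch span a cone of angle
less than $180^\circ$, and any two branches attached at the same vertex span
disjoint cones.
\end{definition}

The next lemma is a variant of the slope-disjointness criterion
of~\cite{ACBFP}.

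\begin{lemma}\label{lem:proper}
Every proper drawing is monotone.
\end{lemma}

\begin{proof}
Consider a path, and let $p$ be its vertex closest to the root. Its vectors lie
in $(-K_1)\cup K_2$, where $K_1,K_2$ are the cones of at most two branches at
$p$. These cones are disjoint and have angles less than $180^\circ$. So the
origin is not a convex combination of the vectors of the path, and some linear
function is positive on all of them.
\end{proof}

All drawings constructed below are proper. They are assembled by giving
disjoint cones to parts, and by the following rule, which is immediate from the
definition.

\begin{property}\label{prop:spine}
Let $P$ be a path from the root to a vertex $p$, and let $G$ be a part of the
subtree rooted at $p$. Draw $P$ and $G$ in a cone $K$, with $G$ proper. Draw
the other side branches of $P$ properly in disjoint cones outside $K$, so that
on each side of $K$ earlier branches are farther from $K$. If all vectors lie
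in a half-open half-plane, then the drawing is proper.
\end{property}

Whenever we draw the side branches of a path, we order them as
Property~\ref{prop:spine} requires.

\section{Monotone Drawings of Trees on a Grid of Side $2n/5+O(1)$}
\label{sec:upper}

We first develop drawings of rooted trees that use few octants. We then combine
them in two cases, according to the masses of the branches at a centroid.

\subsection{Vector Assignment}

Consider a sequence of branches of total mass $R$, and a sequence of at most
four consecutive octants with \emph{weights} $\mu_i\ge0$ of sum $R$. Cut the
interval $(0,R)$ into consecutive \emph{pieces} of lengths $\mu_i$, one for
each octant.

Following~\cite{OS}, we give each edge $e$ an open interval $J_e$. The first
edges of the given branches get consecutive intervals of $(0,R)$, with lengths
equal to the masses of these branches. Each $J_e$ is then divided among the
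edges directly below $e$, in any order, in proportion to the masses of their
branches. If the branch of $e$ has mass $m_e$, then $|J_e|\ge m_e$. Also, by
induction, the sum of $1/|J_f|$ along any path descending from $e$ and starting
with $e$ is at most
\[
\frac1{|J_e|}+\frac{m_e-1}{|J_e|}=\frac{m_e}{|J_e|}\le1 .
\]

\begin{lemma}\label{lem:oct}
The branches have proper drawings in disjoint cones, in the given order and in
the interior of the cone covered by the octants, such that:
\begin{enumerate}
\item If $J_e$ contains a cut point, then $v_e$ is the compass vector separating
the corresponding octants. If there are several such vectors, we may take any.
\item Otherwise $J_e$ lies in one piece, of length $\mu$ say, and $v_e$ lies in
its octant, with
\[
\mathrm{major}(v_e)\le 1+\frac{\mu}{|J_e|},\qquad
\mathrm{minor}(v_e)\le\min\Big\{\frac{\mu}{|J_e|},\;1+\frac{\mu}{2|J_e|}\Big\}.
\]
\end{enumerate}
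\end{lemma}

\begin{proof}
We map each piece monotonically onto its octant and choose the direction of
$v_e$ in the image of $J_e$. The intervals are nested or disjoint, so this
gives properness and the required order.

By symmetry, consider the octant $(\E,\NE)$. Map the two halves of its piece
affinely onto the segments from $\E$ to $(2,1)$ and from $(2,1)$ to $\NE$. If
$J_e$ contains the midpoint of the piece, take $v_e=(2,1)$. The bounds hold
since $|J_e|\le\mu$.

Otherwise put $q=\lfloor \mu/(2|J_e|)\rfloor+1$. Then $J_e$ covers more than a
$1/q$ fraction of one of the segments. So we can take
$v_e=(q-\beta)U+\beta(2,1)$, with $U\in\{\E,\NE\}$ and an integer
$1\le\beta\le q-1$. Now $x_e\le 2q-1$, $y_e\le q$ and $y_e\le x_e-1$.
\end{proof}

Consider a vertex at depth $d$ in one of the branches. Let $f$ be a linear
function, measured from the root of that branch, and let $c\ge0$. Summing over
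the edges $e$ that lead to the vertex gives two estimates:
\begin{align}
f(v_e)\le 1+c/|J_e|\text{ for all these }e
 &\quad\Longrightarrow\quad f\le d+c, \label{eq:add}\\
f(v_e)\le c/|J_e|\text{ for all these }e
 &\quad\Longrightarrow\quad f\le c. \label{eq:pure}
\end{align}

\begin{corollary}\label{cor:forest}
If one octant is used, the vertex has major coordinate at most $d+R$ and minor
coordinate at most $\min\{R,d+R/2\}$. If two octants of weight $R/2$ are used,
it has $|x|,|y|\le\min\{R,d+R/2\}$. If these two octants form the cone
$(\SE,\NE)$, then also $|y|\le R/2$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:add} and \eqref{eq:pure}. In the case of two octants, note that
$|J_e|\le R$ for every edge, and $|J_e|\le R/2$ for an edge inside an octant.
\end{proof}

\begin{lemma}\label{lem:bin}
Let $F$ have mass $m$ and height $h$.
\begin{enumerate}
\item For consecutive compass vectors $U,V$, the tree $F$ has a \emph{narrow
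drawing} in $[U,V)$, with $|x|,|y|\le m$. If $U$ is parallel to an axis, then
every vertex is within $\min\{m-h,2m/3\}$ of that axis.
\item $F$ has a \emph{wide drawing} in $[\E,\N)$, with $x\le m$ and $y\le m/2$.
The same holds, by symmetry, in every half-open quadrant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=m-h$. For the first statement, give $U$ to all edges of a longest path
and draw its side branches in $(U,V)$. Apply Corollary~\ref{cor:forest}, noting
that $\min\{R,m-R/2\}\le 2m/3$.

For the second, give $\E$ to a longest path. Draw its side branches in
$(\E,\NE)$ and $(\NE,\N)$, with weights $2R/3$ and $R/3$. Their edges satisfy
$x_e\le1+R/|J_e|$ and $y_e\le1+R/(3|J_e|)$. If $y_e\ge2$, then
$2y_e-1\le3(y_e-1)\le R/|J_e|$. The bound $2y_e-1\le R/|J_e|$ also holds if
$y_e=1$. By \eqref{eq:add}, we get $x\le h+R$ and $2y\le h+R$.
\end{proof}

\subsection{Upright and Flat Drawings}

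\begin{definition}
Let $w\ge0$. A branch is \emph{$w$-large} if its mass exceeds $w$ and its
height exceeds $w/2$. A rooted tree $F$ is \emph{$w$-simple} if it has no two
disjoint $w$-large branches. In that case, the edges with $w$-large branches
form a path from the root. Let $P_w$ be a longest root-to-leaf path containing
them, and put $R_w=m(F)-|P_w|$.
\end{definition}

No side branch of $P_w$ is $w$-large. We say that a side branch
\emph{overshoots} if it contains a vertex of depth more than $|P_w|$. This can
happen only if $w$-large branches exist. Let $Q$ be the smallest of them. Then
$P_w$ ends with a longest path of $Q$, and an overshooting branch is attached
at or above the root of $Q$.

\begin{lemma}\label{lem:up}
Let $F$ be $w$-simple, with mass $m$ and height $h$, and put
$u=w-\min\{h,w/2\}$. Let $R_w=\nu+A+B$, where $0\le\nu,A,B/2\le u$. Suppose
that $A\le2B$, or that
\begin{itemize}
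\item[$(*)$] the side branches of $P_w$ attached at distance at least $A$ from
its last vertex have total mass at least $\nu+A$.
\end{itemize}
Then $F$ has a drawing in $(\SE,\N]$ with $0\le x\le w$ and
$-\nu\le y\le m-\nu-A$. If $\nu=0$, it is a drawing in $(\E,\N]$.
\end{lemma}

\begin{proof}
Give $\N$ to $P=P_w$. Draw its side branches in $(\SE,\E)$, $(\E,\NE)$,
$(\NE,\N)$ with weights $\nu,A,B$, preferring $\E$ to $\NE$ when there is a
choice. By \eqref{eq:pure}, $y\ge-\nu$.

Let $Z$ be a side branch, attached at depth $a$. Its edges satisfy
$x_e\le1+u/|J_e|$. If $h(Z)\le w/2$, then $h(Z)+u\le w$, and \eqref{eq:add}
gives $x\le w$. Otherwise $u=w/2$ and $m(Z)\le w$. Then $x_e\le w/|J_e|$, and
\eqref{eq:pure} gives $x\le w$.

It remains to show that $y\le|P|+B$ on $Z$. If $A>2B$, then by $(*)$ either
$a\le|P|-A$ or the interval of $Z$ lies in the third piece. So the following
cases are exhaustive.

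\emph{Case 1: $Z$ does not overshoot, and either $A\le2B$ or its interval lies
in the third piece.} Then $y_e\le1+B/|J_e|$, and \eqref{eq:add} applies.

\emph{Case 2: $A>2B$ and $a\le|P|-A$.} An edge with $y_e>0$ has
$|J_e|\le A+B$. It satisfies $y_e\le(A+B)/|J_e|$, where for the third octant we
use $1+B/|J_e|\le2B/|J_e|$. So $y\le a+A+B\le |P|+B$.

\emph{Case 3: $Z$ overshoots.} Then $a\le|P|-h(Q)$ and $h(Z)>h(Q)>w/2$. Hence
$m(Z)\le w$ and $u=w/2$. If the interval of $Z$ misses the third piece, then
$y\le a+A\le|P|$.

Otherwise it meets that piece in an interval of length $z>0$. The side branches
inside $Q$ come later and have mass $m(Q)-h(Q)>w-h(Q)$. Thus $z\le B-w+h(Q)$.
A descending path in $Z$ has at most $z$ edges in the third octant, and they
satisfy $y_e\le1+w/|J_e|$. Its other edges satisfy $y_e\le w/|J_e|$. So
$y\le a+z+w\le|P|+B$.
\end{proof}

\begin{definition}
Let $\tau(F)$ be the least $w\ge0$ such that $F$ is $w$-simple and
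$R_w\le2w$.
\end{definition}

The minimum exists because the set of $w$-large branches is a right-continuous
step function of $w$. Clearly $\tau(F)\le m(F)/2$.

\begin{lemma}\label{lem:tau}
Let $F$ have mass $m$, and let $\tau=\tau(F)$.
\begin{enumerate}
\item $F$ has an \emph{upright drawing} in $(\SE,\N]$, with $0\le x\le\tau$ and
$-\tau/2\le y\le m-\tau$.
\item Let $\nu\ge0$. Suppose that $\nu\le\tau$, or that $F$ splits into two
parts of mass at least $\nu$ each. Then $F$ has a \emph{$\nu$-flat drawing} in
$(\SE,\NE]$, with $|y|\le x\le m-\nu$ and $y\ge-\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1: We use Lemma~\ref{lem:up} with $w=\tau$, $\nu=A=\tau/2$ and
$B=R_\tau-\tau$. If $R_\tau=2\tau$, then $A\le2B$. Suppose $R_\tau<2\tau$. Then
some side branch of $P_\tau$ has mass at least $\tau$ and height at least
$\tau/2$, since otherwise a slightly smaller $w$ would qualify in the
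definition of $\tau$. Whether or not this branch overshoots, it is attached at
distance at least $\tau/2$ from the end of $P_\tau$. So $B\ge0$ and $(*)$
holds.

Statement 2: Let $P$ be a longest path, $h=|P|$ and $R=m-h$. We use two
constructions.

(I) Suppose $R\ge\nu$. Give $\NE$ to $P$, and draw its side branches in
$(\SE,\E)$ and $(\E,\NE)$ with weights $\nu$ and $R-\nu$. Then $y\ge-\nu$. A
vertex whose path has no edge in the first octant has $x\le h+R-\nu=m-\nu$. For
any other vertex, $x$ is at most its depth plus $\nu$. So (I) succeeds if these
other vertices have depth at most $m-2\nu$. In particular, it succeeds if
$R\ge2\nu$.

(II) Suppose $R<2\nu$. Let $Z$ be a union of side branches attached at depth
$a$, with $m(Z)\ge\nu$ and $m-a-m(Z)\ge\nu$. Draw $Z$ narrowly in $[\NE,\E)$.
Draw $F-Z$ narrowly in $[\E,\SE)$, with $P$ as its longest path. Then
$x\le\max\{a+m(Z),m-m(Z)\}\le m-\nu$ and $-y\le R-m(Z)\le\nu$.

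We may now assume $R<2\nu$. If $F$ splits into two parts of mass at least
$\nu$, apply (II) to the part that avoids $P$.

It remains to treat $\nu\le\tau$. Since coordinates are integers, the case
$\nu=\tau$ follows from that of a slightly smaller $\nu$. So let $\nu<\tau$.
Some side branch $Z$ of $P$ is $\nu$-large, since otherwise $F$ is $\nu$-simple
with $R_\nu=R<2\nu$. Let $Z$ be attached at depth $a$. By (II), we may assume
that $m-a-m(Z)<\nu$.

Then no $\nu$-large branch is disjoint from $Z$. Since $m(Z)<2\nu$, the tree
$F$ is $\nu$-simple. As $\nu<\tau$, this gives $|P_\nu|<m-2\nu$. The smallest
$\nu$-large branch $Q$ lies in $Z$, so $|P_\nu|>a+\nu/2$. Also
$h-a\ge h(Z)>\nu/2$, so the other side branches of $P$ have total mass less
than $\nu/2$. Hence the vertices of $Q$, and those of the side branches earlier
than $Z$, have depth at most $|P_\nu|$.

Now apply (I), ordering the edges of $Z$ so that the interval of $Q$ starts
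where that of $Z$ starts. The interval of $Q$ is longer than $\nu$. So only $Q$
and the side branches earlier than $Z$ have edges in the first octant, and (I)
succeeds.
\end{proof}

\subsection{Joining Two Drawings}

Put $k=\lceil(n-1)/5\rceil$ and $L=2k$. Add leaves to the input tree $T$ until
it has exactly $5k$ edges. \emph{For the rest of Section~\ref{sec:upper},
masses, depths and vertex coordinates are measured in units of $L$.} The
preceding statements are unaffected by this change of unit. Now $T$ has mass
$5/2$, and our target is the unit square, widened by one grid column.

\begin{definition}
A rooted tree \emph{has width $w$} if it has a proper drawing in the half-plane
$\{x>0\}$ together with the direction $\N$, such that $x\le w$ and the vertical
extent is at most $1$. It is \emph{triangular} if it has a proper drawing in
the half-plane $\{x+y>0\}$ together with the direction $\NW$, such that
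$X+Y\le1$. Here $X$ and $Y$ are the maxima of $x$ and $y$ over the vertices.
\end{definition}

Both properties survive when the first edge of a branch is deleted and the
remaining tree is rooted at the head of that edge. So the next lemma also
applies when $F_1$ is an item of $T$ and $F_2$ is the union of the other items.

\begin{lemma}\label{lem:join}
Let $F_1,F_2$ be the components of $T-e$, rooted at the ends of the edge $e$.
Suppose that they have widths $w_1,w_2$ with $w_1+w_2\le1$, or that both are
triangular. Then $T$ has a monotone drawing on a grid of $(L+1)\times L$ steps.
\end{lemma}

\begin{proof}
In the first case, translate the drawing of $F_2$ vertically into the strip
$0\le y\le1$. Rotate the drawing of $F_1$ by $180^\circ$ and place it in the
same strip, with its root one grid step to the left of the root of $F_2$.

In the second case, put the root of $F_2$ at $(1-X,X)$. Then $F_2$ lies in the
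triangle $x,y\le1$, $x+y\ge1$. Place $F_1$ in the same way, rotate it by
$180^\circ$ about the center of the square, and move it one grid step to the
left.

In both cases, draw $e$ between the two roots and root $T$ at the root of
$F_2$. Then $F_2$ and the branch of $e$ use complementary half-open
half-planes. So the drawing is proper, and Lemma~\ref{lem:proper} applies.
\end{proof}

Root $T$ at a centroid, that is, a vertex whose removal leaves components with
at most half of the vertices each. We call $T$ \emph{light} if every item has
mass at most $1$, and \emph{heavy} otherwise.

\subsection{Drawing Light Trees}

\begin{lemma}\label{lem:half}
Let $1/2\le w\le1$ and $m(F)\le1+w$. If every item $Z$ of $F$ satisfies
$m(Z)\le1$ and $m(Z)-\tau(Z)\le w$, then $F$ has width $w$.
\end{lemma}

\begin{proof}
Call a part $C$ \emph{usable} if $w\le m(C)\le1$ and $C$ is either one item or
the union of two parts of mass at most $w$. By Lemma~\ref{lem:tau}, a usable
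part has a $\nu$-flat drawing for $\nu=m(C)-w$.

An item of mass at least $w$ is usable. If there is none, start from the items
and merge two parts as long as their total mass is less than $w$. Afterwards,
either two parts form a usable part, or any two parts have total mass more than
$1$. In the latter case there are at most three parts.

\emph{Case 1: we have a usable part $C$.} The remaining part $D$ has mass at
most $1-\nu$. We split it into parts $D_1,D_2$ with $m(D_1)\le3w/2$ and
$m(D_2)\le1-w$.

This is trivial if $m(D)\le3w/2$. Otherwise $w<2/3$. Move the items of mass at
most $1-w$ into $D_2$, heaviest first, while they fit. If one does not fit,
then $m(D_2)>(1-w)/2$, so $m(D_1)\le(1+w)/2\le3w/2$. If all fit, then $D_1$ has
at most two items, each of mass more than $1-w$. Should $m(D_1)$ exceed $3w/2$,
the part $D_1$ is usable. We then take it as $C$ instead, and the new remainder
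has mass less than $1-w/2\le3w/2$.

Give $C$ its $\nu$-flat drawing. Draw $D_1$ narrowly in $[\N,\NE)$ and $D_2$
narrowly in $[\SE,\So)$. Then $x\le w$. The vertical extent is at most
$\max\{w,m(D_1)\}+\max\{\nu,m(D_2)\}$, and each of the four possible sums is at
most $1$.

\emph{Case 2: $F$ consists of three parts $F_1,F_2,F_3$, possibly empty, each
of mass less than $w$.} If $w\le2/3$, draw two of them narrowly in $[\N,\NE)$
and $[\NE,\E)$, and the third widely in $[\E,\So)$. The vertical extent is at
most $3w/2\le1$.

Now let $w>2/3$, and let the heights be $h_1\ge h_2\ge h_3$. Give $\N$ to a
longest path of $F_1$ and $\E$ to a longest path of $F_2$. From $\E$ towards
$\N$, list the side branches in $F_2$, then the items of $F_3$, then the side
branches in $F_1$. The first group has mass at most $w-h_2$, the last at most
$1-h_1$, and all three together at most the sum of these bounds. So we can draw
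them in $(\E,\NE)$ and $(\NE,\N)$ with weights $A\le w-h_2$ and $B\le1-h_1$,
the first group lying in the first piece and the last group in the second.

Consider a vertex off the vertical path. If its path has no edge in the second
octant, then it lies in $F_2\cup F_3$, and $y\le x\le h_2+A\le w$. Otherwise it
lies in a branch attached on the $y$-axis, and $y\le h_1+B\le1$. If $B\le w$,
then $x\le w$ by \eqref{eq:pure}, because that branch has mass less than $w$.
If $B>w$, then $h_1<1-w$, and \eqref{eq:add} gives
$x\le h_1+B/2\le(1+h_1)/2<1-w/2<w$.
\end{proof}

\begin{lemma}\label{lem:light}
A light tree $T$ has a monotone drawing on a grid of $(L+1)\times L$ steps.
\end{lemma}

\begin{proof}
Suppose first that some item $Z$ has $m(Z)-\tau(Z)\ge1/2$. Among such items,
choose $Z$ with the least $\tau(Z)$, and put $w=1-\tau(Z)\ge1/2$. The upright
drawing shows that $Z$ has width $\tau(Z)$. The other items have total mass
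$5/2-m(Z)\le1+w$. Each of them has either $m-\tau<1/2\le w$, or
$\tau\ge\tau(Z)$ and hence $m-\tau\le w$. Lemmas~\ref{lem:half}
and~\ref{lem:join} give the drawing.

Now suppose that every item has $m-\tau<1/2$. Call an item \emph{big} if its
mass exceeds $1/2$, and let $a_1\ge\dots\ge a_j$ be the masses of the big
items. Then $j\le4$. Merge the other items into $\ell$ \emph{small} parts of
mass at most $1/2$, any two of which have total mass more than $1/2$.

\emph{Case 1: $2j+\ell\le8$.} Give each big item its $\tau$-flat drawing,
rotated by its own multiple of $90^\circ$. Draw the small parts narrowly in the
remaining half-open octants. Everything lies in $[-1/2,1/2]^2$.

\emph{Case 2: $2j+\ell\ge9$ and $j\le3$.} Put $\delta=\sum_i(a_i-1/2)$. The
small parts have total mass $(5-j)/2-\delta$, so they cannot contain $5-j$
disjoint pairs. Hence $\ell=9-2j$. If one small part is removed, the others
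form $4-j$ pairs. So each small part has mass less than $1/2-\delta$, and
therefore $\delta<1/4$.

If $j=0$, merge two small parts and treat the result as a big item. The same
count applies to the other seven parts, so this reduces to $j=1$.

If $j\in\{1,2\}$, draw all $9-j$ big items and small parts narrowly, in
distinct cones among $[\E,\NE),[\NE,\N),\dots,[\SE,\E)$. Put the big items in
the first quadrant. Everything lies in $[\delta-1/2,\delta+1/2]^2$.

If $j=3$, draw the heaviest item widely in $[\N,\W)$. Draw the other two big
items narrowly in $[\E,\NE)$ and $[\NE,\N)$, and the three small parts narrowly
in $[\W,\SW)$, $[\SW,\So)$ and $[\So,\SE)$. The vertical extent is at most $1$.
So is the horizontal extent $a_2+\max\{a_1/2,1/2-\delta\}$, because
$a_2+a_1/2\le3/4+\delta$.

\emph{Case 3: $j=4$.} Let $D$ be the union of the small parts, of mass
$r<1/2$. The heaviest item has width $a_1/2$, by a wide drawing in $[\N,\E)$.
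By Lemma~\ref{lem:join}, it suffices to show that the rest of $T$ has width
$1-a_1/2$.

Draw the second and third items narrowly in $[\N,\NE)$ and $[\NE,\E)$. They
have $y\le a_2$ and $x\le\max\{2a_2/3,a_3\}$. The latter is at most $1-a_1/2$,
because $a_1+a_2\le3/2$ and $a_1+a_2+a_3\le2$.

If $a_2+2a_4/3\le1$, draw the fourth item narrowly in $[\E,\SE)$ and $D$
narrowly in $[\SE,\So)$. Both have $x\le a_3$. The vertical extent is at most
$1$, since also $a_2+r=5/2-a_1-a_3-a_4<1$.

Otherwise, draw the union of the fourth item and $D$ widely in $[\E,\So)$. The
vertical extent is at most $a_2+(a_4+r)/2\le(5/2-a_3)/2<1$. Finally,
\[
a_1/2+a_4+r=5/2-a_1/2-a_2-a_3\le5/2-3a_2/2-a_4<1. \qedhere
\]
\end{proof}

\subsection{Drawing Heavy Trees}

\begin{lemma}\label{lem:tri}
A rooted tree $F$ of mass $m$ is triangular in each of the following cases:
\begin{enumerate}
\item[(a)] $m\le3/2$, and every item has mass at most $1$.
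\item[(b)] $m\le3/2$, and some item of mass at most $5/4$ is not
$\frac12$-simple.
\item[(c)] $m\le5/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Merge parts as long as their total mass is at most $1$. This leaves two
parts $G_1,G_2$, possibly empty, of masses $a_1,a_2\le1$. Suppose that one of
them, say $G_1$, has $a_1-\tau(G_1)\ge1/2$. Draw $G_1$ upright, and $G_2$
narrowly in $[\NW,\N)$. Then $X+Y\le\max\{a_1,a_2+\tau(G_1)\}\le1$. If neither
part has this property, give both their $\tau$-flat drawings, and rotate one of
them by $90^\circ$ into $(\NE,\NW]$. Then $X,Y\le1/2$.

For (b) and (c), we will choose a vertex $p$ at some depth $b$, and disjoint
parts $G_1,G_2$ of the subtree at $p$, with masses $a_1\ge a_2$. Put
$h_2=h(G_2)$. The path from the root to $p$ gets $\NW$, so $p=(-b,b)$. Let $O$
be the sequence of its side branches outside $G_1\cup G_2$, and let $\rho$ be
their total mass. Put $t=b+\rho$, so that $m=a_1+a_2+t$. In both cases we will
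have $a_1\ge1/2\ge\rho$.

Our basic construction draws $G_1$ narrowly in $[\NW,\N)$, $G_2$ narrowly in
$[\N,\NE)$, and $O$ in $(\SE,\NE)$ by Corollary~\ref{cor:forest}. It gives
$Y\le b+a_1$ and $X\le\max\{\rho,\min\{a_2-h_2,2a_2/3\}-b\}$. So it succeeds if
\begin{equation}\label{eq:basic}
m-a_2\le1\qquad\text{and}\qquad a_1+\min\{a_2-h_2,\;2a_2/3\}\le1 .
\end{equation}

(b) The item contains two disjoint $\frac12$-large branches. Let $p$ be the
vertex where the paths to them diverge, and let $G_1,G_2$ be the branches at
$p$ that contain them. Then $a_2>1/2$, $h_2>1/4$ and $a_1+a_2\le5/4$. So
\eqref{eq:basic} holds.

(c) If $m\le1$, use (a). Otherwise let $p$ be a deepest vertex whose subtree
has mass at least $1$. The items of this subtree have mass at most $1$. As in
(a), split it into $G_1,G_2$ with $1\ge a_1\ge a_2$. Then $a_1\ge1/2$ and
$t\le1/4$.

Suppose $a_2\ge1/2$. Draw $G_1$ narrowly in $[\NW,\N)$, $G_2$ widely in
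$[\N,\E)$, and $O$ in $(\E,\SE)$. Then
\[
X+Y\le\max\{a_1+a_2/2,\;a_1+b+2\rho\}
\le\max\{5/4-a_2/2,\;5/4-a_2+\rho\}\le1 .
\]

So assume that $a_2<1/2$ and that \eqref{eq:basic} fails. Then either
$a_2<1/4$, or both $h_2+t<1/4$ and $a_2/3+t<1/4$. Put $q=a_2+t$ and
$d=\max\{h_2,\rho\}$. We claim that
\[
q\le2/3\qquad\text{and}\qquad q+d\le3/4 .
\]
In the first alternative, $q\le1/2$ and $d\le1/4$. In the second,
$q<1/4+2a_2/3<2/3$, $q+h_2<a_2+1/4<3/4$, and
$q+\rho\le a_2+2t<1/2+a_2/3<3/4$.

Append the items of $G_2$ to $O$. Now $O$ has mass $q-b$, and its branches have
height at most $d$.

If $\tau(G_1)\ge1/4$, rotate the $\frac14$-flat drawing of $G_1$ into
$(\NE,\NW]$, and draw $O$ in $(\SE,\NE)$. Then
\[
X+Y\le\max\{1/4,\,q\}+\max\{a_1-1/4,\,q/2\}\le1,
\]
because $a_1\le1$, $a_1+q\le5/4$ and $q\le2/3$.

If $\tau(G_1)<1/4$, take the upright drawing of $G_1$ and exchange $x$ and $y$.
The result is a drawing in $[\E,\NW)$. Draw $O$ in $(\E,\SE)$. Then
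$Y\le b+\tau(G_1)$ and $X\le\max\{a_1-\tau(G_1),\,d+q\}-b$. Hence $X+Y\le1$.
\end{proof}

\begin{lemma}\label{lem:strip}
Let $0<w\le1$, and let $F$ have height $h$ and mass $m\le1+w/2$. Then $F$ has
width $w$ in each of the following cases:
\begin{enumerate}
\item[(a)] $m-h\le w$.
\item[(b)] $w\ge1/2$ and $F$ is $w$-simple.
\end{enumerate}
In case (b) we also have $R_w\le4u$, with $u$ as in Lemma~\ref{lem:up}.
\end{lemma}

\begin{proof}
(a) Put $R=m-h$ and $g=\max\{0,m-1\}$. Then $g\le\min\{h,w/2\}$. Give $\E$ to
the final segment of length $g$ of a longest path, and $\N$ to the rest of the
path. Draw the side branches in $(\E,\So)$ by Corollary~\ref{cor:forest}. Those
attached to the vertical segment have $x\le R\le w$. The others have
$x\le g+R/2\le w$, since the path is a longest one. The vertical extent is at
most $h-g+R\le1$.

(b) Let $z=\min\{h,w/2\}$. Then $|P_w|\ge z$, so
$R_w\le1+w/2-z\le5w/2-z\le4(w-z)=4u$. If $R_w\le w$, use (a). Otherwise apply
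Lemma~\ref{lem:up} with $A=\max\{w/2,R_w/4\}$, $\nu=(R_w-A)/3$ and $B=2\nu$.
Here $\nu\le R_w/4\le u$, and $A\le2B$ because $R_w\ge2A$. The vertical extent
is at most $m-A\le1$.
\end{proof}

\begin{lemma}\label{lem:heavy}
A heavy tree $T$ has a monotone drawing on a grid of $(L+1)\times L$ steps.
\end{lemma}

\begin{proof}
In every case we verify a hypothesis of Lemma~\ref{lem:join}. Let $Z_1$ be the
heaviest item. If $m(Z_1)>5/4$, delete its first edge. Since the root is a
centroid, both components have mass at most $5/4$, and they are triangular by
Lemma~\ref{lem:tri}(c).

So let $m(Z_1)=1+\eps_1$, where $0<\eps_1\le1/4$. Then $Z_1$ is triangular. If
no other item has mass more than $1$, the rest of $T$ is triangular by
Lemma~\ref{lem:tri}(a).

Otherwise there is a second item $Z_2$ of mass $1+\eps_2$, where
$0<\eps_2\le\eps_1$. The remaining part $D$ has mass $r=1/2-\eps_1-\eps_2$. If
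some $Z_i$ is not $\frac12$-simple, then $Z_i\cup D$ is triangular by
Lemma~\ref{lem:tri}(b), and the other item is triangular by
Lemma~\ref{lem:tri}(c). So assume that both are $\frac12$-simple. Then $Z_i$
and $Z_i\cup D$ are $w$-simple for every $w\ge1/2$.

Put $s_i=\eps_i+r/2$. Then $s_1+s_2=1/2$ and $s_2\le1/4\le s_1$. Call $Z_i$
\emph{slim} if $m(Z_i)-h(Z_i)<3s_i/2$ and some longest path of $Z_i$ has only
side branches of height less than $s_i$.

\medskip\noindent
\emph{Claim: if $Z_i$ is not slim, then $Z_i\cup D$ has width
$w=\max\{1/2,2s_i\}$.}

We drop the index $i$, and write $m=m(Z)$ and $R=R_w$ for $Z$. By
Lemma~\ref{lem:strip}, $R\le4u$.

If $R\le3w/2$, apply Lemma~\ref{lem:up} to $Z$ with $\nu=0$,
$A=\max\{s,R/3\}\le w/2$ and $B=R-A\le w$. For $R\ge3s/2$ we have $A\le2B$. For
$R<3s/2$ we have $m-h(Z)\le R<w$. Then a longest path has no $w$-large side
branch, so $P_w$ is a longest path. As $Z$ is not slim, $P_w$ has a side branch
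of height at least $s=A$. This gives $B\ge0$ and $(*)$. Draw $D$ widely in
$[\E,\So)$. The vertical extent is at most $m-s+r/2=1$.

If $R>3w/2$, apply Lemma~\ref{lem:up} with $\nu=A=\max\{w/2,R/4\}$ and
$B=R-2A$. Here $A\le B\le R/2\le 2u$. Draw $D$ narrowly in $[\SE,\So)$. The
vertical extent is at most $m-2A+\max\{A,r\}$, which is at most $1$ because
$A\ge s$.

In both cases $D$ has $x\le r\le w$. This proves the claim.

\medskip
If $Z_2$ is not slim, then $Z_2\cup D$ has width $1/2$ by the claim, and $Z_1$
has width $1/2$ by Lemma~\ref{lem:strip}(b). If $Z_2$ is slim and $Z_1$ is not,
then $Z_1\cup D$ has width $2s_1$ by the claim, and $Z_2$ has width $2s_2$ by
Lemma~\ref{lem:strip}(a).

Finally, let both be slim, and put $\rho_i=m(Z_i)-h(Z_i)$. If
$\rho_1\le2\eps_1$, then $Z_1$ has width $2\eps_1$ by Lemma~\ref{lem:strip}(a).
The tree $Z_2\cup D$ has mass $1+(1-2\eps_1)/2$, so it has width $1-2\eps_1$ by
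Lemma~\ref{lem:strip}(b).

If $\rho_1>2\eps_1$, then $Z_1$ has width $\rho_1<3s_1/2$ by
Lemma~\ref{lem:strip}(a). Put $c=\max\{r,\rho_2\}$, and take a longest path
witnessing that $Z_2$ is slim. Give $\N$ to its initial segment of length
$1-c$, and $\E$ to the remaining segment, of length $\eps_2+c-\rho_2$. Draw its
side branches in $(\E,\SE)$, and draw $D$ narrowly in $[\SE,\So)$. Then
$-c\le y\le1-c$.

The side branches attached to the vertical segment have $x\le s_2+\rho_2$. All
other vertices have $x\le\eps_2+c$. Both bounds are at most $5s_2/2$. So the
two widths sum to at most $3s_1/2+5s_2/2=3/4+s_2\le1$.
\end{proof}

\subsection{Algorithm}

The complete procedure is as follows.
\begin{enumerate}
\item Pad $T$ with leaves to $5k$ edges, and root it at a centroid.
\item If every item has at most $2k$ edges, draw $T$ by Lemma~\ref{lem:light}.
\item Otherwise draw $T$ by Lemma~\ref{lem:heavy}.
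\item Delete the added leaves.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $k=\lceil(n-1)/5\rceil$. Every $n$-vertex tree has a monotone drawing on a
$(2k+1)\times2k$ grid, and such a drawing can be computed in polynomial time.
\end{theorem}

\begin{proof}
The size bound follows from Lemmas~\ref{lem:light} and~\ref{lem:heavy}, since
deleting leaves preserves monotonicity. No rounding is needed. All edge vectors
are integral, and the paths in Lemmas~\ref{lem:strip}(a) and~\ref{lem:heavy}
turn after a whole number of edges.

All choices in the proofs are explicit. Measured in edges, $\tau$ is a multiple
of $1/2$ and can be found by trying all values. The intervals $J_e$ have
rational endpoints of polynomial bit length. So the running time is polynomial.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We return to the usual unit of length. As in~\cite{HH17}, we use a
\emph{spider}, a tree made of paths (\emph{legs}) that share only their first
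vertex. In a monotone drawing, the path between the ends of two legs is
monotone. So the outward edge vectors of the legs span pairwise disjoint cones,
each of angle less than $180^\circ$.

\begin{theorem}\label{thm:lower}
Every monotone grid drawing of the spider with five legs of $k$ edges has a
bounding box with a side of length at least $2k$.
\end{theorem}

\begin{proof}
Suppose that both sides are shorter than $2k$, and put the center at the
origin. After reflections, all vertices satisfy $-k<x,y<2k$. Hence every leg
has an edge with $x_e\ge0$ and an edge with $x_e\le1$, and likewise for $y_e$.
We show that the cone $K$ of each leg contains one of $\E,\N,\NE,\SW$.

Assume that $K$ contains neither $\E$ nor $\N$. Then $K$ lies in the open first
quadrant or misses the closed first quadrant. In the first case, the leg has an
edge with $x_e=1$ and an edge with $y_e=1$. Their slopes are at least $1$ and
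at most $1$, respectively, so $K$ contains $\NE$. In the second case, $K$ is an
arc of $(90^\circ,360^\circ)$ that meets both $[270^\circ,360^\circ)$ and
$(90^\circ,180^\circ]$. So it contains $\SW$.

Five disjoint cones cannot each contain one of four directions.
\end{proof}

Take $k=\lfloor(n-1)/5\rfloor$ and attach the remaining vertices anywhere.
Together with Theorem~\ref{thm:main}, this gives the following.

\begin{corollary}
For every $n$, we have
$2\lfloor(n-1)/5\rfloor\le s(n)\le2\lceil(n-1)/5\rceil+1$.
\end{corollary}

\section{Conclusion}\label{sec:conc}

We have shown that the smallest square grid on which every $n$-vertex tree has
a monotone drawing has side $2n/5+O(1)$. Two related constants remain open.

The first is the optimal side length when the cyclic order at each vertex must
be preserved. Theorem~\ref{thm:lower} still applies, but our algorithm does
not.

The second is the optimal area when the aspect ratio may depend on the tree.
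Theorem~\ref{thm:main} gives $4n^2/25+O(n)$. In a spider with three legs of $k$
edges, at most two of the cones contain a vertical direction. So one leg is
strictly monotone in $x$, and likewise one leg is strictly monotone in $y$.
Both sides of the drawing then have length at least $k$. Hence the optimal area
constant lies between $1/9$ and $4/25$.

\end{document}
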